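\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ca}{$\mathrm{C}^*$-algebra}
\newcommand{\stHom}{${}^*$-homomorphism}
\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\spec}{sp}

\title[Softness and the Global Glimm Property]{A direct approach to softness and the Global Glimm Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Thiel and Vilalta that describes the Global Glimm Property through an abundance of soft elements and ideal-filteredness of the (scaled) Cuntz semigroup.

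The proof consists of three explicit constructions with operators that vanish nowhere on a fixed compact set of primitive ideals.
It applies to all \ca{s} and needs no structure theory of abstract Cuntz semigroups.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Global Glimm Property} of Kirchberg and R{\o}rdam \cite[Definition~4.12]{KR02} asks that hereditary subalgebras receive almost full maps from cones over matrix algebras.
It excludes elementary ideal-quotients, and the Global Glimm Problem is to decide whether these are the only obstruction;
see \cite{Vil25} for a survey.

Thiel and Vilalta \cite{TVsoft} found an intermediate condition.
They call a positive element \emph{soft} if its hereditary subalgebra has no nonzero unital quotient, and they speak of an \emph{abundance of soft elements} if almost full soft elements can be found in all hereditary subalgebras.
Their main theorem identifies the gap between this condition and the Global Glimm Property.
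(Precise definitions are given in Paragraphs~\ref{pgr:Properties} and~\ref{pgr:Filtered}.)

\begin{thmIntro}[{\ref{prp:Main}; \cite[Theorem~7.14]{TVsoft}}]
\label{thmA}
For every \ca{} $A$, the following conditions are equivalent:
\begin{enumerate}
\item The Global Glimm Property holds for $A$.
\item Soft elements are abundant in $A$, and $(\Cu(A),\Sigma_A)$ is ideal-filtered.
\item Soft elements are abundant in $A$, and $\Cu(A)$ is ideal-filtered.
\end{enumerate}
\end{thmIntro}

The proof in \cite{TVsoft}, which is the only one known to us, takes place in abstract Cuntz semigroups satisfying the axioms (O5)--(O8).
It starts from the translation of the Global Glimm Property into $(2,\omega)$-divisibility \cite[Theorem~3.6]{TV23}.
In one direction, it constructs strongly soft Cuntz classes and then obtains soft operators from them \cite[Proposition~7.7, Theorem~5.14]{TVsoft}.
In the other, it verifies weak divisibility and property~(V).
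Both directions then appeal to \cite[Theorem~6.3]{TV23}, the main technical result of that paper, or to a scaled version of it.
This route also yields a theorem about abstract semigroups \cite[Theorem~7.12]{TVsoft}, which we do not consider.

Our proof of Theorem~\ref{thmA} uses none of these results or axioms.
We fix a compact set~$K$ of primitive ideals and call an element \emph{$K$-full} if it lies in no member of~$K$.
Ideal-filteredness then says that two $K$-full Cuntz classes have a $K$-full lower bound, and the theorem comes down to three constructions:
\begin{itemize}
\item
Repeated halving gives a sequence of orthogonal $K$-full elements.
After adjusting them to generate the same ideal, we add them up to a soft element (Proposition~\ref{prp:Splitting}).
\item
If $c=\sum_{j=1}^n t_j^*t_j$ with $t_j\in\overline{bA}$, and if $\varphi$ is a $K$-full map from the cone over~$M_n$ to $\overline{cAc}$, then the single operator $\sum_j t_j\varphi(\iota\otimes e_{1j})$ provides a $K$-full lower bound for $[b]$ and $[c]$ (Lemma~\ref{prp:Transfer}).
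\item
Conversely, a $K$-full soft element has $k$ orthogonal $K$-full spectral pieces, and a common lower bound for them produces a cone over $M_k$ (Theorem~\ref{prp:Main}).
\end{itemize}

The only outside input is the standard material in Paragraphs~\ref{pgr:Prim} and~\ref{pgr:Cuntz}.
Ideas taken from earlier work are credited where they appear.

\section{Fullness over compact sets}

In this section, we fix notation and restate the Global Glimm Property and the abundance of soft elements in terms of compact sets of primitive ideals.

Throughout, $A$ is a \ca{}, viewed as the corner $A\otimes e_{11}$ of $B:=A\otimes\KK$.
Ideals are closed and two-sided, and $r\lhd s$ means that $r$ lies in the ideal generated by~$s$.
For $a\in B_+$ we set $B_a:=\overline{aBa}$.
If $a\in A_+$, then $B_a=\overline{aAa}\subseteq A$.

\begin{pgr}
\label{pgr:Prim}
Every ideal $I$ of $B$ is generated by $I\cap A$, and the ideals of a hereditary subalgebra $D\subseteq B$ are the intersections of $D$ with ideals of $B$.
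In particular, for elements of $A$ the relation $\lhd$ is the same in $A$ and in $B$.
For $r\in B$, consider the open set
\[
U(r):=\{P\in\Prim(B) : r\notin P\}.
\]
Then $U(r)=U(r^*r)=U(rr^*)$, and $r\lhd s$ if and only if $U(r)\subseteq U(s)$.
For a convergent sum of positive elements, $U(\sum_n a_n)=\bigcup_n U(a_n)$.

For $a\in B_+$ and $\varepsilon>0$, the set $K_\varepsilon(a):=\{P\in\Prim(B):\|a+P\|\geq\varepsilon\}$ is compact, though possibly not Hausdorff;
see \cite[Proposition~3.3.7]{Dix77}.
It satisfies
\[
U((a-\varepsilon)_+)\subseteq K_\varepsilon(a)\subseteq U(a).
\]
\end{pgr}

\begin{pgr}
\label{pgr:Cuntz}
For $a,b\in B_+$, one writes $a\precsim b$ if $a$ is a limit of elements $s^*bs$ with $s\in B$.
The classes $[a]$ for this preorder form the Cuntz semigroup $\Cu(A)$;
see \cite[Sections~3.2 and~5.1]{APT18}.
We have $[r^*r]=[rr^*]$, and $a\precsim b$ whenever $a\in B_b$.
The way-below relation $x\ll[a]$ holds exactly if $x\leq[(a-\varepsilon)_+]$ for some $\varepsilon>0$, and $[a]\leq\infty[b]$ holds exactly if $a\lhd b$.
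In particular, $U([a]):=U(a)$ is well defined.

By \cite[Lemma~2.2]{KR02}, if $a,c\in B_+$ and $\|a-c\|<\varepsilon$, then $(a-\varepsilon)_+=d^*cd$ for some $d\in B$.
If $a\lhd b$, then $a$ is a limit of finite sums $\sum_j s_j^*bs_j$ by \cite[Corollary~II.5.2.13]{Bla06}.
Taking such a sum for $c$ and setting $t_j:=b^{1/2}s_jd$, we obtain, for every $\varepsilon>0$, a decomposition
\begin{equation}
\label{eq:Sum}
(a-\varepsilon)_+=\sum_{j=1}^n t_j^*t_j \quad\text{with } t_1,\ldots,t_n\in\overline{bB}. \tag{$*$}
\end{equation}
If $a\precsim b$, then the same argument gives \eqref{eq:Sum} with $n=1$.
\end{pgr}

From now on, the letter $K$ always denotes a compact subset of $\Prim(B)$.

\begin{dfn}
An element $r$ of $B$ or of $\Cu(A)$ is \emph{$K$-full} if $K\subseteq U(r)$.
\end{dfn}

\begin{lma}
\label{prp:Compact}
The following statements hold:
\begin{enumerate}
\item If $a\in B_+$ is $K$-full, then so is $(a-\varepsilon)_+$ for some $\varepsilon>0$.
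\item If $V\supseteq K$ is open, then there is a $K$-full element $a\in A_+$ with $U(a)\subseteq V$.
\end{enumerate}
\end{lma}
\begin{proof}
In~(1), the sets $U((a-\varepsilon)_+)$ have union $U(a)$.
In~(2), let $I\subseteq B$ be the ideal corresponding to $V$.
Then the sets $U(a)$ for $a\in(I\cap A)_+$ have union $V$.
Both families are upward directed open covers of $K$, so each has a member containing~$K$.
\end{proof}

\begin{pgr}
\label{pgr:Properties}
Set $CM_k:=C_0(0,1]\otimes M_k$.
This \ca{} is generated by the elements $\iota\otimes e_{ij}$, where $\iota(\lambda)=\lambda$, and each of them is full.
Hence, for a \stHom{} $\varphi\colon CM_k\to B$, each $\varphi(\iota\otimes e_{ij})$ generates the same ideal as the image of $\varphi$.
We call~$\varphi$ \emph{$K$-full} if these elements are $K$-full.

By definition, $A$ has the \emph{Global Glimm Property} if for all $a\in A_+$, $\varepsilon>0$ and $k\geq2$, some \stHom{} $\varphi\colon CM_k\to B_a$ satisfies $(a-\varepsilon)_+\lhd\varphi(\iota\otimes e_{11})$.
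It has an \emph{abundance of soft elements} if for all $a\in A_+$ and $\varepsilon>0$, some soft $b\in(B_a)_+$ satisfies $(a-\varepsilon)_+\lhd b$.
These properties are equivalent, respectively, to:
\begin{itemize}
\item[(G)] For all $K$, all $K$-full $a\in A_+$ and all $k\geq 2$, there is a $K$-full \stHom{} $CM_k\to B_a$.
\item[(A)] For all $K$ and all $K$-full $a\in A_+$, there is a $K$-full soft element in $(B_a)_+$.
\end{itemize}
Indeed, to pass from the definitions to (G) and (A), choose $\varepsilon$ by Lemma~\ref{prp:Compact}(1).
To go back, take $K=K_\varepsilon(a)$.
\end{pgr}

\section{Splitting and soft elements}

In this section, we show that soft elements are abundant exactly when $K$-full elements can be split into orthogonal $K$-full pieces;
see Proposition~\ref{prp:Splitting}.
We first prove the form of the spectral criterion \cite[Proposition~3.6]{TVsoft} that we need.

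\begin{lma}
\label{prp:Spectrum}
An element $b\in A_+$ is soft if and only if $0$ is a limit point of $\spec(b+P)$ for every $P\in U(b)$.
\end{lma}
\begin{proof}
The nonzero quotients of $B_b$ are the hereditary subalgebras generated by $b+I$ in $B/I$, for ideals $I$ with $b\notin I$.
If such a quotient is unital, then its strictly positive element $b+I$ is invertible in it, so $0$ is not a limit point of $\spec(b+I)$.
Conversely, if~$0$ is not a limit point, then $\chi_{(0,\infty)}(b+I)$ is a unit for the quotient.
It suffices to test primitive ideals, because each such $I$ is contained in some $P\in U(b)$, and then $\spec(b+P)\subseteq\spec(b+I)\cup\{0\}$.
\end{proof}

Condition~(3) below restates the hereditary $2$-splitting property of \cite{TVsoft}, which is modeled on \cite[Definition~5.1]{KR15}.
Its equivalence with~(1) is part of \cite[Theorem~5.14]{TVsoft}, where `(3)$\Rightarrow$(1)' is proved by way of strongly soft Cuntz classes.
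We keep the idea of obtaining a soft element as an orthogonal sum \cite[Lemmas~5.11 and~5.13]{TVsoft}, but we construct the summands directly.

\begin{prp}
\label{prp:Splitting}
The following conditions are equivalent:
\begin{enumerate}
\item Soft elements are abundant in $A$.
\item For all $K$, all $K$-full $a\in A_+$ and all $k\geq2$, there are $k$ pairwise orthogonal $K$-full elements in $(B_a)_+$.
\item Condition~(2) holds for $k=2$.
\end{enumerate}
\end{prp}
\begin{proof}
Assume~(1), and let $a\in A_+$ be $K$-full.
Use~(A) to choose a $K$-full soft element $b\in(B_a)_+$.
For $0<s<t$, set $g_{s,t}(\lambda):=\max\{0,(\lambda-s)(t-\lambda)\}$, so that
\[
U(g_{s,t}(b))=\{P:\spec(b+P)\cap(s,t)\neq\emptyset\}.
\]
For fixed $t$, these open sets increase as $s\downarrow 0$, and they cover $K$ by Lemma~\ref{prp:Spectrum}.
So one of them contains $K$.
We can therefore successively choose $1=s_0>s_1>\ldots>s_k>0$ such that the elements $g_{s_j,s_{j-1}}(b)\in B_a$ are $K$-full.
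They are pairwise orthogonal, which proves~(2).

Trivially, (2) implies~(3).
Assume~(3), let $a\in A_+$ and $\varepsilon>0$, and set $K:=K_{\varepsilon/2}(a)$.
Starting from $a_0:=a$, choose for each $n\geq1$ two orthogonal $K$-full elements $a_n,c_n\in(B_{a_{n-1}})_+$.
Since $c_m\in B_{a_n}$ for $m>n$, the elements $c_1,c_2,\ldots\in B_a$ are pairwise orthogonal.

Since $c_n$ is $K$-full, we have $(a-\frac{\varepsilon}{2})_+\lhd c_n$.
By \eqref{eq:Sum}, we can write $(a-\varepsilon)_+$ as a finite sum $\sum_j t_{n,j}^*t_{n,j}$ with $t_{n,j}\in\overline{c_nB}$.
Set
\[
b_n:=\lambda_n\sum_j t_{n,j}t_{n,j}^*\in B_{c_n}, \andSep
b:=\sum_{n=1}^\infty b_n\in B_a,
\]
where $\lambda_n>0$ is chosen such that $\|b_n\|\leq2^{-n}$.
For every $n$, we have
\[
U(b_n)=\bigcup_j U(t_{n,j})=U((a-\varepsilon)_+).
\]
Hence $U(b)$ is also equal to this set, and in particular $(a-\varepsilon)_+\lhd b$.
Given $P\in U(b)$, the positive elements $b_n+P$ are nonzero and pairwise orthogonal.
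Their norms are thus nonzero points of $\spec(b+P)$ that converge to $0$.
By Lemma~\ref{prp:Spectrum}, $b$ is soft.
\end{proof}

\begin{rmk}
The case $K=\{P\}$ recovers the fact that an abundance of soft elements implies nowhere scatteredness \cite[Proposition~7.4]{TVsoft}.
Indeed, suppose that $J\subseteq I$ are ideals of $A$ with $I/J$ nonzero and elementary.
Lift a minimal projection to $a\in I_+$, and choose $P\in U(a)$ containing $J$.
The image of $B_a$ in $B/P$ is one-dimensional, so condition~(3) fails.
\end{rmk}

\section{Ideal-filteredness and the Global Glimm Property}

In this section, we express ideal-filteredness through $K$-full lower bounds.
We then construct such bounds from cones over matrix algebras (Proposition~\ref{prp:GlimmFiltered}), and cones from such bounds (Theorem~\ref{prp:Main}).

\begin{pgr}
\label{pgr:Filtered}
The scale $\Sigma_A$ consists of those $x\in\Cu(A)$ with $x\leq[a]$ for some $a\in A_+$.
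Let~$\Sigma$ be either $\Sigma_A$ or $\Cu(A)$.
As in \cite[Definition~7.9]{TVsoft}, the pair $(\Cu(A),\Sigma)$ is \emph{ideal-filtered} if, whenever $v',v\in\Cu(A)$ and $x,y\in\Sigma$ satisfy $v'\ll v\ll\infty x,\infty y$, some $z\in\Cu(A)$ satisfies $v'\ll\infty z$ and $z\ll x,y$.
Ideal-filteredness of $\Cu(A)$ is the case $\Sigma=\Cu(A)$.
\end{pgr}

\begin{lma}
\label{prp:Filtered}
The pair $(\Cu(A),\Sigma)$ is ideal-filtered if and only if, for all $K$, any two $K$-full elements of $\Sigma$ have a $K$-full common lower bound (necessarily in $\Sigma$).
\end{lma}
\begin{proof}
For the forward implication, let $x,y\in\Sigma$ be $K$-full.
Lemma~\ref{prp:Compact} gives $a\in A_+$ and $\varepsilon>0$ such that $U(a)\subseteq U(x)\cap U(y)$ and such that $v':=[(a-2\varepsilon)_+]$ is $K$-full.
Then
\[
v'\ll[(a-\varepsilon)_+]\ll[a]\leq\infty x,\infty y.
\]
We obtain $z\ll x,y$ with $v'\ll\infty z$, and the latter relation shows that $z$ is $K$-full.

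Conversely, let $v'\ll[a]\ll\infty x,\infty y$ with $x,y\in\Sigma$.
Choose $\varepsilon>0$ with $v'\ll[(a-\varepsilon)_+]$, and set $K:=K_\varepsilon(a)$.
Then $x$ and $y$ are $K$-full, so they have a $K$-full lower bound $[c]$.
Choose $\delta>0$ such that $z:=[(c-\delta)_+]$ is $K$-full.
Then $z\ll x,y$ and $v'\ll[(a-\varepsilon)_+]\leq\infty z$.
\end{proof}

The next lemma divides an element into $n$ parts in order to absorb a sum of $n$ terms.
In Cuntz semigroups, this idea is implemented with (O6) and (O7);
see the proof of \cite[Lemma~3.5]{TV23}, and also \cite[Section~5]{SV26}.
For operators, one formula suffices.
Since only $a$ is required to lie in $A$, we will not need to know that the Global Glimm Property passes to the stabilization.

\begin{lma}
\label{prp:Transfer}
Assume that $A$ has the Global Glimm Property.
Let $a\in A_+$ be $K$-full, and let $b\in B_+$ satisfy $a\lhd b$.
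Then there is a $K$-full element $d\in(B_a)_+$ with $d\precsim b$.
\end{lma}
\begin{proof}
Choose $\varepsilon>0$ such that $c:=(a-\varepsilon)_+$ is $K$-full.
By \eqref{eq:Sum}, we have $c=\sum_{j=1}^n t_j^*t_j$ with $t_j\in\overline{bB}$, and after adding a zero term we may assume $n\geq2$.
Use~(G) to choose a $K$-full \stHom{} $\varphi\colon CM_n\to B_c$, and set
\[
f_j:=\varphi(\iota\otimes e_{1j}), \quad
r:=\sum_{j=1}^n t_jf_j, \andSep
d:=r^*r.
\]
Then $d\in B_c\subseteq B_a$.
Further, $rr^*\in B_b$, and so $d\precsim b$.

Since $f_if_j^*=\delta_{ij}f_1^2$, we have
\[
rr^*=\sum_{j=1}^n (t_jf_1)(t_jf_1)^*.
\]
Thus, a primitive ideal $P$ that contains $r$ contains each $t_jf_1$, and hence also $cf_1=\sum_j t_j^*t_jf_1$.
As $f_1\in\overline{Bc}$, it follows that $f_1^2\in P$.
Since $f_1$ is positive and $K$-full, we get $P\notin K$.
This shows that $r$, and therefore $d$, is $K$-full.
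\end{proof}

The following result was first obtained in \cite[Theorems~3.6 and~6.3]{TV23}.

\begin{prp}
\label{prp:GlimmFiltered}
If $A$ has the Global Glimm Property, then $\Cu(A)$ is ideal-filtered.
\end{prp}
\begin{proof}
We verify the condition in Lemma~\ref{prp:Filtered}.
Let $b_1,b_2\in B_+$ be $K$-full.
By Lemma~\ref{prp:Compact}(2), there is a $K$-full element $a\in A_+$ with $a\lhd b_1$ and $a\lhd b_2$.
Lemma~\ref{prp:Transfer} gives a $K$-full $d_1\in(B_a)_+$ with $d_1\precsim b_1$.
Since $d_1\in A_+$ and $d_1\lhd a\lhd b_2$, a second application gives a $K$-full $d_2\in(B_{d_1})_+$ with $d_2\precsim b_2$.
We also have $d_2\precsim d_1\precsim b_1$, so $[d_2]$ is the required lower bound.
\end{proof}

In the last step we use the standard construction of a cone from equivalent orthogonal elements;
compare \cite{RR13}.

\begin{thm}
\label{prp:Main}
For every \ca{} $A$, the following conditions are equivalent:
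\begin{enumerate}
\item The Global Glimm Property holds for $A$.
\item Soft elements are abundant in $A$, and $(\Cu(A),\Sigma_A)$ is ideal-filtered.
\item Soft elements are abundant in $A$, and $\Cu(A)$ is ideal-filtered.
\end{enumerate}
\end{thm}
\begin{proof}
Assume~(1).
If $a\in A_+$ is $K$-full, then (G) gives a $K$-full \stHom{} $\varphi\colon CM_2\to B_a$, and the positive elements $\varphi(\iota\otimes e_{11})$ and $\varphi(\iota\otimes e_{22})$ are orthogonal and $K$-full.
So soft elements are abundant by Proposition~\ref{prp:Splitting}.
Together with Proposition~\ref{prp:GlimmFiltered}, this proves~(3).
By definition, (3) implies~(2).

Assume~(2).
To verify~(G), let $a\in A_+$ be $K$-full, and let $k\geq2$.
By Proposition~\ref{prp:Splitting}, there are pairwise orthogonal $K$-full elements $b_1,\ldots,b_k\in(B_a)_+$.
Their classes lie in $\Sigma_A$, so $k-1$ applications of Lemma~\ref{prp:Filtered} give a $K$-full element $c\in B_+$ with $c\precsim b_j$ for all $j$.
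We may assume $\|c\|\leq1$.
Choose $\varepsilon>0$ such that $h:=(c-\varepsilon)_+$ is $K$-full.
By \eqref{eq:Sum} with $n=1$, there are $t_j\in\overline{b_jB}$ with $t_j^*t_j=h$ for $j=1,\ldots,k$.

Let $t_j=v_jh^{1/2}$ be the polar decomposition in $B^{**}$.
Then $v_j^*v_j$ is the support projection of $h$, and $v_i^*v_j=0$ for $i\neq j$ because $b_ib_j=0$.
Therefore,
\[
\varphi(f\otimes e_{ij}):=v_if(h)v_j^*
\]
defines a \stHom{} $\varphi\colon CM_k\to B^{**}$.
It sends the generators $\iota\otimes e_{ij}$ to $t_it_j^*\in\overline{b_iBb_j}\subseteq B_a$, so its image lies in $B_a$.
Finally, $U(t_1t_1^*)=U(h)\supseteq K$, which means that $\varphi$ is $K$-full.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APT18}
R.~Antoine, F.~Perera, and H.~Thiel, Tensor products and regularity properties of Cuntz semigroups, \emph{Mem. Amer. Math. Soc.} \textbf{251} (2018).

\bibitem{Bla06}
B.~Blackadar, \emph{Operator algebras}, Encyclopaedia Math. Sci. \textbf{122}, Springer, Berlin, 2006.

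\bibitem{Dix77}
J.~Dixmier, \emph{\ca{s}}, North-Holland, Amsterdam, 1977.

\bibitem{KR02}
E.~Kirchberg and M.~R{\o}rdam, Infinite non-simple \ca{s}: absorbing the Cuntz algebra $\mathcal{O}_\infty$, \emph{Adv. Math.} \textbf{167} (2002), 195--264.

\bibitem{KR15}
E.~Kirchberg and M.~R{\o}rdam, When central sequence \ca{s} have characters, \emph{Internat. J. Math.} \textbf{26} (2015), 1550049.

\bibitem{RR13}
L.~Robert and M.~R{\o}rdam, Divisibility properties for \ca{s}, \emph{Proc. Lond. Math. Soc. (3)} \textbf{106} (2013), 1330--1370.

\bibitem{SV26}
A.~Seth and E.~Vilalta, Continuous functions over a pure \ca{}, preprint (arXiv:2602.14809), 2026.

\bibitem{TV23}
H.~Thiel and E.~Vilalta, The Global Glimm Property, \emph{Trans. Amer. Math. Soc.} \textbf{376} (2023), 4713--4744.

\bibitem{TVsoft}
H.~Thiel and E.~Vilalta, Soft operators in \ca{s}, arXiv:2304.11644, 2023.

\bibitem{Vil25}
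E.~Vilalta, An introduction to the Global Glimm Problem, preprint (arXiv:2512.13334), 2025.

\end{thebibliography}

\end{document}
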